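\documentclass[aps,12pt]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\J}{\mathbf{J}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tht}{\bm{\theta}}
\newcommand{\om}{\bm{\omega}}
\newcommand{\Om}{\bm{\Omega}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{statement}[1]{\begin{quotation}\noindent{\bf #1.}\ \itshape}{\end{quotation}}

\begin{document}

\title{Integrability and weak twist: the sharp measure of the gaps between KAM tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The KAM theorem says that a perturbation of size $\epsilon$ leaves most of the phase space of an integrable system filled with invariant tori. The weakest hypothesis under which this holds is R\"ussmann's: the frequency vector and its derivatives up to some order $\mu$ must span the whole space. The classical argument then bounds the measure of the remaining set by $\epsilon^{1/(2\mu)}$ at best. We prove the bound $O(\epsilon^{1/(\mu+1)})$ and show that it is optimal for every $\mu$ and every number $n\geq2$ of degrees of freedom, even if secondary tori are counted. The Hamiltonian need only be of class $C^\ell$ with $\ell>n(\mu+1)$. For $\mu=1$ this gives the square-root law when both the integrable part and the perturbation are $C^\ell$, $\ell>2n$. The same exponent is obtained for properly degenerate systems with several time scales, of the type met in celestial mechanics.
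\end{abstract}
\maketitle

\section{Introduction}

Poincar\'e's work on planetary orbits left mechanics with a difficult question: how much of the regular motion of an integrable system is left after a small perturbation? The answer given by Kolmogorov, Arnold and Moser \cite{kolmogorov,arnold,moser} is that nearly all of it is left. In the form reviewed by Masoliver and Ros \cite{masoliver}, which is our starting point, the theorem assumes an analytic Hamiltonian whose integrable part has a nonsingular Hessian. It concludes that the measure of the set not covered by invariant tori tends to zero with the size $\epsilon$ of the perturbation.

Every chaotic trajectory lies in that set, so one would like to know how large it is. In the early 1980s Neishtadt \cite{neishtadt} and P\"oschel \cite{poschel82} showed that its measure is $O(\sqrt\epsilon)$ (see also \cite{bc1}). The pendulum shows that this is the right order for tori which are deformations of the unperturbed ones. For generic analytic systems of the form kinetic plus potential energy, Biasco and Chierchia \cite{bc2} have reduced the bound to order $\epsilon$, up to logarithms, by also counting the secondary tori born inside resonances.

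Many systems, however, have a singular Hessian. For them one has the much weaker condition of R\"ussmann, which only forbids the frequencies to lie in a fixed hyperplane through the origin \cite{chengsun,sevryuk,xu,russmann01}. For analytic systems this condition is also necessary \cite{sevryuk}, and it is the one used to construct invariant tori in the planetary problem in \cite{fejoz,pusateri}. Its strength is measured by an integer $\mu$, the number of derivatives of the frequencies needed to verify it. The proofs known to us bound the measure of the gaps by $\epsilon^{1/(2\mu)}$ at best. For systems with several time scales, the widely used theorem of Han, Li and Yi \cite{han} has an exponent below $1/(5\mu)$.

A second line of work has relaxed analyticity. With a nonsingular Hessian and $n$ degrees of freedom, individual tori persist for Hamiltonians of class $C^\ell$, $\ell>2n$ \cite{salamon}. They persist even under $C^{2n}$ perturbations obeying a Dini condition \cite{paulusch}, while below $2n$ any given torus can be destroyed \cite{chengwang}. As regards measure, Bounemoura \cite{bounemoura} obtained the square-root law for a $C^\ell$ perturbation of a $C^{\ell+2}$ integrable part. Koudjinan \cite{koudjinan} allowed both parts to be $C^\ell$, at the price of the weaker bound $O(\epsilon^{1/2-\nu/\ell})$, $n<\nu<\ell/2$.

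Here we show that the correct exponent under R\"ussmann's condition is $1/(\mu+1)$, and that finite smoothness is enough to reach it. The case $\mu=1$ gives the bound of \cite{bounemoura} under the hypotheses of \cite{koudjinan}. We first explain where the classical argument loses, and then state the result, prove it, and show that it cannot be improved. The more technical derivations are collected in the appendices.

\section{Weakly nondegenerate Hamiltonians}

We work in action-angle variables, with $\J$ in an open set $U\subset\R^n$, $n\geq2$, and $\tht\in\T^n=\R^n/(2\pi\mathbb{Z})^n$. The Hamiltonian is
\begin{equation}
H=H_0(\J)+\epsilon H_1(\J,\tht),
\label{H}
\end{equation}
and $\om=\partial H_0/\partial\J$ is the vector of unperturbed frequencies. Let $D\subset U$ be compact and let $\mu\geq1$ be an integer. We say that $H_0$ is {\it nondegenerate of order $\mu$} on $D$ if
\begin{equation}
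\operatorname{rank}\{\partial^\alpha\om(\J):\ 0\leq|\alpha|\leq\mu\}=n\qquad\mbox{for every }\J\in D.
\label{rank}
\end{equation}
Both Kolmogorov's Hessian condition and Arnold's isoenergetic condition imply (\ref{rank}) with $\mu=1$. If $H_0$ is analytic and $U$ is connected, then (\ref{rank}) holds for some $\mu$ exactly when $\om(U)$ lies in no hyperplane through the origin.\footnote{In \cite{russmann01,pusateri} the index of nondegeneracy is defined through the squares $(\uu\cdot\om)^2$, so its numerical value differs from our $\mu$.}

By a {\it KAM torus} we mean an invariant Lagrangian $C^1$ graph $\J=\J(\tht)$ on which the motion is $C^1$ conjugate to a linear flow with rationally independent frequencies.

Some conventions will be used throughout. For integer vectors $|\kk|=|k_1|+\dots+|k_n|$. For other vectors $|\cdot|$ is the maximum norm, and $\|\cdot\|$ is the corresponding norm of matrices. The Euclidean norm is $|\cdot|_2$, and unit vectors refer to it. The derivative along a unit vector $\ee$ is $\partial_{\ee}$, and $\langle P\rangle$ is the average of $P$ over the angles. Analytic functions are real at real points, and $C^\ell$ is the H\"older class when $\ell$ is not an integer. The letter $C$ stands for constants which may change from line to line.

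\section{Resonances. The width of a resonant zone}
\label{secres}

Let us begin with an informal account. One step of canonical perturbation theory divides each Fourier coefficient of the perturbation by $\kk\cdot\om(\J)$. If the divisors exceed $\gamma$ on a complex ball of radius $r$ in the actions, the step displaces the actions by about $\epsilon/\gamma$. It is therefore legitimate when
\begin{equation}
\epsilon\ll\gamma r
\label{small}
\end{equation}
(compare the normal form lemma of \cite{poschel93}).

Under (\ref{rank}), Pyartli's lemma \cite{pyartli,russmann01} shows that a divisor is smaller than $\gamma$ on a set of measure $O(\gamma^{1/\mu})$. The classical argument removes this set and then takes $r\sim\gamma$, because a bounded Hessian cannot spoil the divisor over that distance. Condition (\ref{small}) becomes $\epsilon\ll\gamma^2$, and the measure removed is $\epsilon^{1/(2\mu)}$.

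The two estimates are never attained together. The set removed is as wide as $\gamma^{1/\mu}$ only where the divisor is flat, and there the divisor varies slowly. For instance, $J_1^\mu$ keeps its order of magnitude $\gamma$ over a distance $r\sim\gamma^{1/\mu}$. With this radius (\ref{small}) reads $\epsilon\ll r^{\mu+1}$, and the measure removed is $r\sim\epsilon^{1/(\mu+1)}$.

To make use of this observation we need it for divisors with arbitrary, possibly singular, zero sets. We also need it in a form that survives $C^\mu$-small changes, since the frequencies are corrected at each step. Let $B$ be a closed cube and $B'$ the concentric cube of twice the side. For $F\in C^\mu(B')$ and $\rho>0$ we define the {\it resonant zone}
\begin{equation}
Z(F,\rho)=\Big\{\x\in B:\ |F(\x)|<\rho^\mu+\sum_{1\leq|\alpha|\leq\mu}\rho^{|\alpha|}\,|\partial^\alpha F(\x)|\Big\}.
\label{zone}
\end{equation}
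It contains the points where $F$ is small, and also those where $F$ changes by a large fraction of its value over the distance $\rho$. In Appendix \ref{appzone} we prove the following.

\begin{statement}{Lemma 1}
Suppose that $|\partial^\alpha F|\leq M$ on $B'$ for $|\alpha|\leq\mu$, and that $|\partial_{\ee}^mF|\geq b>0$ on $B'$ for some unit vector $\ee$ and some $0\leq m\leq\mu$. Then $\meas Z(F,\rho)\leq C\rho$ for all $\rho>0$, where $C$ depends only on $n,\mu,M,b$ and $B$.
\end{statement}

\noindent
Thus the enlarged zone obeys the same bound that Pyartli's lemma gives for the set $|F|<\rho^\mu$ alone.

\section{The KAM theorem. Sharp measure of the gaps}

We can now state the main result.

\begin{statement}{Theorem 1}
Let $\ell>n(\mu+1)$, let $H_0\in C^\ell(U)$ be nondegenerate of order $\mu$ on $D$, and let $H_1$ have $C^\ell$ norm at most $1$. There are positive constants $\epsilon_0$, $C$ and $\tau$, independent of $H_1$, such that for $0<\epsilon\leq\epsilon_0$ the Hamiltonian (\ref{H}) has a compact union $\mathcal K$ of KAM tori with
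\begin{equation}
\meas\big((D\times\T^n)\setminus\mathcal K\big)\leq C\,\epsilon^{1/(\mu+1)}.
\label{main}
\end{equation}
On each of these tori the actions vary by at most $C\epsilon^{1/(\mu+1)}$, and the frequencies satisfy $|\kk\cdot\om^*|\geq C^{-1}\epsilon^{\mu/(\mu+1)}|\kk|^{-\tau}$ for all $\kk\neq\mathbf0$.

If $H_0$ is analytic, and $H_1$ is analytic and bounded by $1$ on a fixed complex neighbourhood of $D\times\T^n$, the same holds with analytic tori.
\end{statement}

\noindent
That is, a randomly chosen initial condition is quasiperiodic for all time except with probability $O(\epsilon^{1/(\mu+1)})$. For $\mu=2,3,4$ the classical exponents $1/4,1/6,1/8$ become $1/3,1/4,1/5$. The perturbed frequencies are not prescribed in advance, which under (\ref{rank}) is in general impossible. Unlike \cite{poschel82,bounemoura}, we make no claim about Lipschitz dependence of the tori on a parameter.

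To see that no better exponent is possible, consider on $D=[-1,1]^n$ the Hamiltonian
\begin{equation}
H=\frac{J_1^{\mu+1}}{\mu+1}+J_2+\frac12\sum_{i=3}^nJ_i^2+\epsilon V(\theta_1).
\label{example}
\end{equation}
Its unperturbed frequencies are $\om=(J_1^\mu,1,J_3,\dots,J_n)$. The vectors $\partial_1^\mu\om$, $\om$, $\partial_3\om,\dots,\partial_n\om$ are everywhere independent, so (\ref{rank}) holds.

\begin{statement}{Theorem 2}
Let $n\geq2$ and $\mu\geq1$. There are $c,\epsilon_1>0$ with the following properties.

(a) For $V=\cos\theta_1$ and all $0<\epsilon<\epsilon_1$, a subset of $D\times\T^n$ of measure at least $c\,\epsilon^{1/(\mu+1)}$ meets no KAM torus of (\ref{example}).

(b) For a suitable $V\in C^\infty(\T)$ and all $\epsilon$ in a dense subset of $(0,\epsilon_1)$, a subset of $D\times\T^n$ of measure at least $c\,\epsilon^{1/(\mu+1)}$ meets no topologically embedded invariant $n$ dimensional torus on which every orbit is dense.
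\end{statement}

\noindent
Part (b) says that (\ref{main}) cannot be improved by admitting secondary tori, or any other nonresonant tori that are not graphs. It does not conflict with \cite{bc2}, which concerns generic analytic perturbations.

\section{Canonical perturbation theory. Proof of Theorem 1}

We follow Arnold's scheme \cite{arnold}, in which the divisors depend on the actions, together with Moser's approximation of smooth functions by analytic ones \cite{salamon}. As in \cite{russmann01,bounemoura}, the error is only reduced by a fixed factor at each step. The new ingredient is the use of the zones (\ref{zone}), which allows the complex domains to be as wide as the sets removed.

\subsection{A local statement}

Fix $\nu$ with $n<\nu<\ell/(\mu+1)$, a cube $B$, and numbers $M\geq1$, $b>0$, $s\geq0$ and $0<t_0\leq1/2$. Given positive parameters $r,\eta,\beta$, put
\begin{equation}
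t_j=4^{-j}t_0,\qquad r_j=4^{-\nu j}r,\qquad p_j=4^{-\ell j}\eta\beta r^{\mu+1},\qquad \eta_j=\frac{p_j}{\beta r_j^{\mu+1}}.
\label{sequences}
\end{equation}
These will be the width in the angles, the width in the actions, the error and the relative error at step $j$. Since $\ell>\nu(\mu+1)$, the $\eta_j$ decrease geometrically and $\sum_j\eta_j\leq C\eta$. We also set
$$
\mathcal U_j=\{(\J,\tht):\ \re\J\in B',\ \ |\im\J|\leq2\cdot4^{-j}r,\ \ |\im\tht|\leq s+2t_j\}.
$$

Consider a $C^2$ Hamiltonian $H=h(\J)+\sum_{j\geq0}Q_j(\J,\tht)$, the series converging in $C^1(B'\times\T^n)$, and assume the following.
\begin{itemize}
\item[(i)] The function $h$ is analytic on $\mathcal U_0$ and $\nabla h=A\Om$. Here $A$ is a constant real matrix with $|A^T\kk|_2\geq\beta|\kk|$ for all $\kk$, and $|\partial^\alpha\Om|\leq M$ on $\mathcal U_0$ for $|\alpha|\leq\mu$.
\item[(ii)] For each unit vector $\uu$ there are a unit vector $\ee$ and $0\leq m\leq\mu$ such that $|\partial_{\ee}^m(\uu\cdot\Om)|\geq2b$ on $B'$.
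\item[(iii)] Each $Q_j$ is analytic on $\mathcal U_j$, with $|Q_j|\leq p_j/2$ there. If $s>0$, then $Q_j=0$ for $j\geq1$.
\end{itemize}
For Theorem 1 the matrix $A$ is the identity. Other matrices will be needed in section \ref{secplanet}.

\begin{statement}{Proposition}
There are positive constants $\eta_*,r_*,C$, depending only on $n,\mu,\ell,\nu,B,M,b,s,t_0$, with the following property. If (i)--(iii) hold with $\eta\leq\eta_*$ and $r\leq r_*$, then $H$ has a compact union $\mathcal K$ of KAM tori with
$$
\meas\big((B\times\T^n)\setminus\mathcal K\big)\leq Cr.
$$
On each torus the actions vary by at most $C\eta r$, and $|\kk\cdot\om^*|\geq C^{-1}\beta r^\mu|\kk|^{1-\nu\mu}$. The tori are analytic if $s>0$.
\end{statement}

In Appendix \ref{appsmooth} we check that, on each of finitely many cubes covering $D$, the Hamiltonian (\ref{H}) satisfies (i)--(iii) with $\eta=\eta_*$, $\beta=n^{-1/2}$ and $r$ a constant multiple of $\epsilon^{1/(\mu+1)}$. Theorem 1 then follows, with $\tau=\nu\mu-1$. The rest of this section proves the Proposition. We take $r_*\leq1/2$ smaller than the distance from $B$ to the boundary of $B'$.

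\subsection{One step}

For a compact set $G\subset\R^n$, let $W(G,r,w)$ be the complex domain $\operatorname{dist}(\J,G)<r$, $|\im\tht|<w$. The following version of the averaging step is proved in Appendix \ref{appstep}. Note that it involves no bound on the Hessian of $h$.

\begin{statement}{Lemma 2}
Let $h(\J)$ and $P(\J,\tht)$ be analytic on $W(G,r,s+t)$, with $|P|\leq p$. Put $\om=\nabla h$ and $K=N/t$, where $N\geq1$. Suppose that
$$
|\kk\cdot\om(\x)|\geq\gamma,\qquad|\kk\cdot\om(\z)|\geq\tfrac12|\kk\cdot\om(\x)|
$$
for $\x\in G$, complex $\z$ with $|\z-\x|<r$, and $0<|\kk|\leq2K$. Suppose also that $p/(\gamma rt)\leq E\leq1/128$. Then there is an injective analytic canonical map
$$
X:W(G,r/4,s+t/4)\longrightarrow W(G,r/2,s+t/2)
$$
such that $(h+P)\circ X=h+\langle P\rangle+P^+$ and, with $\Lambda=\operatorname{diag}(r^{-1}I,t^{-1}I)$,
$$
|P^+|\leq C_n(E+N^{-1})p,\qquad|\Lambda(X-\mathrm{id})|\leq16E,\qquad\|\Lambda\,DX\,\Lambda^{-1}-I\|\leq128E.
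$$
The constant $C_n$ depends only on $n$.
\end{statement}

We fix $N\geq1$, and then restrict $\eta_*\leq1/128$, so that
\begin{equation}
C_n(\eta_*+N^{-1})\leq4^{-\ell}/2.
\label{contraction}
\end{equation}
We write $K_j=N/t_j$ and $\Lambda_j=\operatorname{diag}(r_j^{-1}I,t_j^{-1}I)$.

We shall construct compact sets $B=G_0\supset G_1\supset\cdots$ and canonical maps $\Phi_j=X_0\circ\dots\circ X_{j-1}$, defined on $\mathcal V_j=W(G_j,r_j,s+t_j)$, such that on $\mathcal V_j$
\begin{equation}
\Big(h+\sum_{i\leq j}Q_i\Big)\circ\Phi_j=h_j+P_j,\qquad h_j=h+\sum_{i<j}\langle P_i\rangle,\qquad|P_j|\leq p_j.
\label{induction}
\end{equation}
For $j=0$ take $\Phi_0=\mathrm{id}$ and $P_0=Q_0$. Suppose that the construction has reached stage $j$, and put $\om_j=\nabla h_j$.

\subsection{Removing the resonant zones}

Let $i<j$. By Cauchy's inequalities, on the complex $r_i/2$-neighbourhood of $G_i$ we have
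\begin{equation}
|\partial^\alpha\langle P_i\rangle|\leq Cp_ir_i^{-|\alpha|}\leq C\beta\eta_i\qquad(|\alpha|\leq\mu+1).
\label{averages}
\end{equation}
This neighbourhood contains the complex $r_j$-neighbourhood of $G_j$.

Lemma 1 requires a function defined on all of $B'$. Choose a smooth function $\chi_i$ on $\R^n$, equal to $1$ near $G_i$, supported in the $r_i/2$-neighbourhood of $G_i$, and with $|\partial^\alpha\chi_i|\leq Cr_i^{-|\alpha|}$. It suffices to mollify the characteristic function of the $r_i/4$-neighbourhood. By Leibniz's rule and (\ref{averages}), the function
$$
\tilde h_j=h+\sum_{i<j}\chi_i\langle P_i\rangle
$$
differs from $h$ by at most $C\beta\eta$ in $C^{\mu+1}(B')$. It coincides with $h_j$ near $G_j$.

For $\kk\neq\mathbf0$ define the normalized divisors
$$
F_{\kk}=\frac{\kk\cdot\nabla\tilde h_j}{|A^T\kk|_2},\qquad f_{\kk}=\frac{\kk\cdot\om_j}{|A^T\kk|_2},
$$
and let $\uu=A^T\kk/|A^T\kk|_2$. By (i), $F_{\kk}-\uu\cdot\Om$ has $C^\mu$ norm at most $C\eta$. Hence, for $\eta_*$ small, $F_{\kk}$ satisfies the hypotheses of Lemma 1 with constants $2nM$ and $b$, for every $j$ and $\kk$. In the same way, the derivatives of order $\mu$ of the analytic function $f_{\kk}$ are bounded by $2nM$ on the complex $r_j$-neighbourhood of $G_j$.

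With a constant $L\geq1$ to be chosen presently, we set
$$
G_{j+1}=G_j\setminus\bigcup_{0<|\kk|\leq2K_j}Z(F_{\kk},\rho_{\kk}),\qquad\rho_{\kk}=\frac{2K_j}{|\kk|}\,Lr_j\geq Lr_j.
$$
This set is compact, because the zones are relatively open in $B$.

Let $\x\in G_{j+1}$, $|\z-\x|<r_j$ and $0<|\kk|\leq2K_j$. The functions $f_{\kk}$ and $F_{\kk}$ have the same derivatives at $\x$. Taylor's formula and (\ref{zone}) therefore give
$$
|f_{\kk}(\z)-f_{\kk}(\x)|\leq\sum_{1\leq|\alpha|<\mu}r_j^{|\alpha|}|\partial^\alpha F_{\kk}(\x)|+C_1r_j^\mu\leq\frac{C_1}{L}\,|f_{\kk}(\x)|,
$$
where $C_1\geq1$ depends only on $n,\mu,M$. We choose $L=2C_1$. From (\ref{zone}) we also have $|f_{\kk}(\x)|\geq\rho_{\kk}^\mu\geq r_j^\mu K_j/|\kk|$. Multiplying by $|A^T\kk|_2\geq\beta|\kk|$, we arrive at
\begin{equation}
|\kk\cdot\om_j(\x)|\geq\gamma_j\equiv\beta K_jr_j^\mu,\qquad|\kk\cdot\om_j(\z)|\geq\tfrac12|\kk\cdot\om_j(\x)|.
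\label{divisors}
\end{equation}

Since $n\geq2$, the sum of $K_j/|\kk|$ over $0<|\kk|\leq2K_j$ is at most $CK_j^n$. Lemma 1 then yields
\begin{equation}
\meas(G_j\setminus G_{j+1})\leq CK_j^nr_j\leq C\,4^{-(\nu-n)j}\,r.
\label{removed}
\end{equation}

\subsection{Closing the induction}

We have $p_j/(\gamma_jr_jt_j)=\eta_j/N\leq\eta_j$. By (\ref{divisors}), Lemma 2 applies to $h_j+P_j$ on $W(G_{j+1},r_j,s+t_j)$ with $E=\eta_j$. It gives a map $X_j:\mathcal V_{j+1}\to\mathcal V_j$ and, by (\ref{contraction}), a remainder $|P_j^+|\leq p_{j+1}/2$. Put $\Phi_{j+1}=\Phi_j\circ X_j$. Since $\|\Lambda_i\Lambda_{i+1}^{-1}\|=1/4$, the chain rule shows that on $\mathcal V_{j+1}$
\begin{equation}
\|\Lambda_0\,D\Phi_{j+1}\,\Lambda_{j+1}^{-1}\|\leq4^{-(j+1)}\prod_{i\leq j}(1+128\eta_i)\leq2\cdot4^{-(j+1)},
\label{jacobian}
\end{equation}
provided $\eta_*$ is small.

If $s>0$ we take $P_{j+1}=P_j^+$, and (\ref{induction}) holds at stage $j+1$.

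If $s=0$ we must also add $Q_{j+1}$. Each point $(\J,\tht)\in\mathcal V_{j+1}$ is joined to a real point $(\x,\re\tht)$, with $\x\in G_{j+1}$, by a segment in $\mathcal V_{j+1}$ whose length after scaling by $\Lambda_{j+1}$ is less than $1$. Real points have real images. By (\ref{jacobian}), the imaginary part of $\Phi_{j+1}(\J,\tht)$ is thus at most $2\cdot4^{-(j+1)}r$ in the actions and $2t_{j+1}$ in the angles. The image also lies in $\mathcal V_0$, so the real part of its actions is in $B'$. Hence $\Phi_{j+1}(\mathcal V_{j+1})\subset\mathcal U_{j+1}$, and by (iii)
$$
P_{j+1}=P_j^++Q_{j+1}\circ\Phi_{j+1}
$$
is bounded by $p_{j+1}$. This completes the induction.

\subsection{The invariant tori and their measure}

Let $G=\bigcap_jG_j$. Since $\nu>n$, summing (\ref{removed}) gives $\meas(B\setminus G)\leq Cr$.

The segment from a point of $\mathcal V_{j+1}$ to its image under $X_j$ lies in $\mathcal V_j$. Lemma 2 and (\ref{jacobian}) thus give
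$$
|\Lambda_0(\Phi_{j+1}-\Phi_j)|\leq32\,\eta_j4^{-j}\quad\mbox{on }\mathcal V_{j+1}.
$$
Cauchy's inequality with radius $t_{j+1}$ then gives $\|\Lambda_0\,\partial_{\tht}(\Phi_{j+1}-\Phi_j)\|\leq C\eta_j$ on $G\times\T^n$. So the $\Phi_j$ and their angle derivatives converge uniformly on $G\times\T^n$. The limit is continuous and satisfies
\begin{equation}
\Phi(\x,\tht)=\big(\x+O(\eta r),\ \tht+O(\eta)\big)
\label{limit}
\end{equation}
in the $C^1$ sense with respect to $\tht$. For $\eta_*$ small the angular component is a diffeomorphism of $\T^n$, so $\Phi(\x,\T^n)$ is a $C^1$ graph on which the actions vary by at most $C\eta r$. It is Lagrangian, being a $C^1$ limit of Lagrangian tori. If $s>0$ the convergence is uniform for $|\im\tht|\leq s$, and the torus is analytic.

For $\x\in G$ we have $|\om_{i+1}(\x)-\om_i(\x)|\leq p_i/r_i=\beta\eta_ir_i^\mu$. Hence $\om_j(\x)$ tends to a limit $\om^*$, with $|\om^*-\om_j(\x)|\leq C\eta\beta r_j^\mu$. Given $\kk\neq\mathbf0$, let $j$ be the first index with $|\kk|\leq2K_j$, so that $4^j\leq C|\kk|$. By (\ref{divisors}), for $\eta_*$ small,
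$$
|\kk\cdot\om^*|\geq(1-C\eta)\gamma_j\geq C^{-1}\beta r^\mu|\kk|^{1-\nu\mu}.
$$

Denote by $Y_f$ the Hamiltonian vector field of $f$. As $\Phi_j$ is canonical, (\ref{induction}) implies that on $G\times\T^n$
$$
Y_{h+Q_0+\dots+Q_j}\circ\Phi_j=(\partial_{\tht}\Phi_j)\,\om_j+D\Phi_j\,Y_{P_j}.
$$
The last term tends to zero by (\ref{jacobian}), because $|\Lambda_jY_{P_j}|\leq p_j/(r_jt_j)\to0$. In the limit $Y_H\circ\Phi=(\partial_{\tht}\Phi)\,\om^*$. Therefore every $\Phi(\x,\T^n)$ is a KAM torus with frequencies $\om^*$.

It remains to measure the compact set $\mathcal K=\Phi(G\times\T^n)$, which we do by conservation of volume, as in \cite{arnold,delshams}. On real points each $\Phi_j$ is injective and canonical, so $\Phi_j(G\times\T^n)$ has measure $(2\pi)^n\meas G$. Every neighbourhood of $\mathcal K$ contains these sets for large $j$, whence
$$
\meas\mathcal K\geq(2\pi)^n\meas G\geq(2\pi)^n(\meas B-Cr).
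$$
By (\ref{limit}), $\mathcal K$ lies over the $Cr$-neighbourhood of $B$, whose measure is at most $\meas B+Cr$. Subtracting, $\meas((B\times\T^n)\setminus\mathcal K)\leq Cr$. This proves the Proposition.

\section{Flat resonances. Proof of Theorem 2}

The Hamiltonian (\ref{example}) conserves $J_2,\dots,J_n$ and the partial energy
$$
\mathcal E=\frac{J_1^{\mu+1}}{\mu+1}+\epsilon V(\theta_1).
$$

\subsection{Tori which are graphs}

Let $V=\cos\theta_1$. Orbits are dense on a KAM torus, so $\mathcal E$ is constant on it. Differentiating along the graph with respect to $\theta_1$ gives
$$
J_1^\mu\,\frac{\partial J_1}{\partial\theta_1}=\epsilon\sin\theta_1.
$$
If $|\mathcal E|<\epsilon$, there is an angle with $\epsilon\cos\theta_1=\mathcal E$. At that angle $J_1=0$ and $\sin\theta_1\neq0$, which is a contradiction. Hence no KAM torus meets the region $|\mathcal E|<\epsilon$. This region contains all points with $|\cos\theta_1|<1/2$ and $|J_1|<\epsilon^{1/(\mu+1)}$, which proves (a).

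\subsection{Arbitrary tori}

Put $a=\mu/(\mu+1)$ and $J_1=\epsilon^{1/(\mu+1)}y$. In the slow time $\epsilon^at$, the pair $(y,\theta_1)$ moves with the Hamiltonian
\begin{equation}
e=\frac{y^{\mu+1}}{\mu+1}+V(\theta_1).
\label{reduced}
\end{equation}
In Appendix \ref{appiso} we construct a potential which makes this motion isochronous over a range of energies.

\begin{statement}{Lemma 3}
There are $V\in C^\infty(\T)$ and $e_0,T>0$ such that every level set of (\ref{reduced}) with $|e|<e_0$ is a periodic orbit of period $T$.
\end{statement}

\noindent
With this $V$ and small $\epsilon$, the region $|\mathcal E|<\epsilon e_0$ occupies a measure $c\,\epsilon^{1/(\mu+1)}$ in $D\times\T^n$. Throughout it $(J_1,\theta_1)$ has period $\epsilon^{-a}T$, while $\theta_2$ has period $2\pi$. For a dense set of values of $\epsilon$ the two periods are commensurable. Every trajectory of the region then lies in the product of a closed curve with $\T^{n-2}$, a compact manifold of dimension $n-1$. By invariance of domain, its closure cannot be homeomorphic to $\T^n$. This proves (b).

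\section{Miscellaneous results}

The freedom left in the Proposition has some further consequences.

\subsection{Arnold diffusion}

Theorem 1 confines any large drift of the actions, however slow, to a set of measure $O(\epsilon^{1/(\mu+1)})$. Smaller excursions can be estimated too.

\begin{statement}{Corollary}
In the setting of Theorem 1, let $H_0$ be analytic and $0<\Delta\leq\epsilon^{1/(\mu+1)}$. The initial conditions in $D\times\T^n$ for which $|\J(t)-\J(0)|>\Delta$ at some time have measure at most $C(\epsilon/\Delta)^{1/\mu}$.
\end{statement}

\noindent
Indeed, for analytic $H_0$ Appendix \ref{appsmooth} verifies (i)--(iii) whenever $r$ is small and $\eta\beta r^{\mu+1}=C_0\epsilon$. Take $r=C_2(\epsilon/\Delta)^{1/\mu}$, which is at least $C_2\epsilon^{1/(\mu+1)}$. If $C_2$ is large, then $\eta\leq\eta_*$, and the variation of the actions on the tori is at most $C\eta r=CC_0\Delta/(\beta C_2^\mu)\leq\Delta$. The Proposition gives the claim when $r$ is small, and otherwise the bound is trivial.

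\subsection{Planetary motion and several time scales}
\label{secplanet}

Kepler's Hamiltonian depends on only some of the actions. After averaging, the remaining ones appear in successively smaller terms. One is led to split the actions into blocks $\J=(\J^0,\dots,\J^d)$ and to consider
\begin{equation}
H=\sum_{i=0}^d\delta_i\,g_i(\J^0,\dots,\J^i)+\epsilon H_1(\J,\tht),\qquad\delta_0=1,\quad\delta_i>0.
\label{multiscale}
\end{equation}
Following Han, Li and Yi \cite{han}, we impose nondegeneracy on the leading frequencies
$$
\Om^*=\Big(\frac{\partial g_0}{\partial\J^0},\dots,\frac{\partial g_d}{\partial\J^d}\Big).
$$

\begin{statement}{Theorem 3}
Let the $g_i$ be analytic, let $\Om^*$ satisfy the rank condition (\ref{rank}) on $D$, and let $H_1$ be as in Theorem 1. There are $c,C>0$ such that, whenever $\delta_{i+1}\leq c\,\delta_i$ for $0\leq i<d$ and $0<\epsilon\leq c\,\delta_d$, the KAM tori of (\ref{multiscale}) cover $D\times\T^n$ up to a set of measure at most
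$$
C\,(\epsilon/\delta_d)^{1/(\mu+1)}.
$$
\end{statement}

\noindent
To prove it, let $h$ be the integrable part of (\ref{multiscale}) and let $A$ be diagonal, with entry $\delta_i$ on the block $i$. Then $|A^T\kk|_2\geq\beta|\kk|$ with $\beta=\delta_d/\sqrt n$. The block $i$ of $\Om=A^{-1}\nabla h$ is
$$
\frac{\partial g_i}{\partial\J^i}+\sum_{l>i}\frac{\delta_l}{\delta_i}\,\frac{\partial g_l}{\partial\J^i},
$$
so $\Om=\Om^*+O(c)$ on a fixed complex neighbourhood of $D$. By Appendix \ref{appsmooth}, for small $c$ the hypotheses (i)--(iii) hold with constants independent of the $\delta_i$, with $\eta=\eta_*$ and $r^{\mu+1}=C_0\epsilon/(\eta_*\beta)$. The Proposition gives the result.

In \cite{han} the scales are $\delta_i=\delta^{m_i}$ and $\epsilon=\delta^{m_d+1}$, and the measure excluded is $O(\delta^{\sigma/\mu})$ for any fixed $\sigma<1/5$. Theorem 3 gives $O(\delta^{1/(\mu+1)})$. For scales which need not be ordered, Qian, Li and Yang \cite{qian} state a bound by an unspecified root of the ratio of $\epsilon$ to the smallest scale. Bringing a particular many-body problem to the form (\ref{multiscale}) is a separate task, which we do not address.

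\subsection{Smoothness independent of the order of degeneracy}

Let $H_0$ be analytic on a connected set and satisfy R\"ussmann's condition. Xu, You and Qiu \cite{xu} showed that the rank condition with $\mu=n-1$ then holds at some point. By analyticity it holds outside a closed null set. Applying Theorem 1 to compact subsets of the complement, we see that the measure of the gaps tends to zero with $\epsilon$ for every perturbation of class $C^\ell$ with $\ell>n^2$, however large the order of degeneracy may be at exceptional points.

\section{Closing words}

The KAM theorem bounds the part of phase space in which the long-time motion remains uncertain. Under the weakest nondegeneracy condition, that bound is of the same order as the width $\epsilon^{1/(\mu+1)}$ of a single flat resonance. The infinitely many other resonances, and their intersections, change only the constant.

The exponent is optimal for the class of Hamiltonians nondegenerate of order $\mu$, although a particular member of the class may do better. The examples of Theorem 2 are integrable, so they show that nonresonant tori are absent and not that chaos is present. Finally, the condition $\ell>n(\mu+1)$ is the usual one when $\mu=1$, but we do not know whether it can be lowered when $\mu\geq2$.

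\appendix

\section{Measure of the resonant zones}
\label{appzone}

We prove Lemma 1. The use of Rolle's theorem goes back to Pyartli \cite{pyartli}, and the comparison of derivatives with the value of the function is in the spirit of the higher-order Glaeser inequalities of \cite{ghisi}.

It suffices to consider small $\rho$, since $Z(F,\rho)\subset B$. If $m=0$, then $|F|\geq b$ and the zone is empty for small $\rho$. Assume therefore $m\geq1$.

By the bound on the derivatives, $|\partial_{\ee'}^mF|\geq b/2$ on $B'$ for all unit vectors $\ee'$ in a spherical cap around $\ee$, whose radius depends only on $n,\mu,M,b$. A homogeneous polynomial which vanishes on a cap vanishes identically. Since polynomials of degree at most $\mu$ form a finite dimensional space, the cap contains a finite set $\Sigma$ such that
\begin{equation}
\sum_{|\alpha|=i}|\partial^\alpha F(\x)|\leq C\max_{\ee'\in\Sigma}|\partial_{\ee'}^iF(\x)|\qquad(1\leq i\leq\mu).
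\label{directions}
\end{equation}
By rotating one such set, we may take $C$ and the number of elements of $\Sigma$ independent of $\ee$.

Let $0<w\leq1$ be smaller than the distance from $B$ to the boundary of $B'$. Call $\x\in B$ {\it exceptional} if, for some $\ee'\in\Sigma$, either $F$ or $\partial_{\ee'}F$ vanishes somewhere on the segment $\x+[-w,w]\ee'$. Along any chord of $B'$ parallel to $\ee'$ the $m$th derivative of $F$ has no zero. By Rolle's theorem, $F$ has at most $m$ zeros on the chord and $\partial_{\ee'}F$ has at most $m-1$. By Fubini's theorem, the exceptional points form a set of measure at most $Cw$.

Suppose that $\x$ is not exceptional, fix $\ee'\in\Sigma$, and put $\varphi(t)=F(\x+t\ee')$. Then $|\varphi|$ is monotone on $[-w,w]$. Hence $|\varphi|\leq|\varphi(0)|$ on one of the two halves of this interval, which we call $I$.

The $m$th finite difference of $\varphi$ on $I$, with step $w/m$, is at most $2^m|\varphi(0)|$ in absolute value. It also equals $(w/m)^m\varphi^{(m)}(\xi)$ for some $\xi\in I$. Therefore
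\begin{equation}
w^m\leq C|\varphi(0)|.
\label{wm}
\end{equation}
On $I$, the Taylor polynomial of $\varphi$ at $0$ of degree $m-1$ differs from $\varphi$ by at most $Cw^m$. By (\ref{wm}) this polynomial is bounded by $C|\varphi(0)|$ on $I$. All norms on polynomials of a given degree are equivalent, so, after rescaling $I$ to unit length,
$$
w^i|\varphi^{(i)}(0)|\leq C|\varphi(0)|
$$
for $i<m$. For $m\leq i\leq\mu$ the same inequality follows directly from (\ref{wm}), since $w^i\leq w^m$ and the derivatives are bounded. Combining these bounds with (\ref{directions}), we get
$$
w^\mu+\sum_{1\leq|\alpha|\leq\mu}w^{|\alpha|}|\partial^\alpha F(\x)|\leq C_3|F(\x)|,
$$
with $C_3\geq1$ independent of $w$.

Now take $w=C_3\rho$. Every term on the left has degree at least one in $w$, so $\x\notin Z(F,\rho)$. The zone thus consists of exceptional points, and its measure is at most $C\rho$.

\section{The averaging step}
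\label{appstep}

We prove Lemma 2. Write $W_\lambda=W(G,\lambda r,s+\lambda t)$. The constants in this appendix depend only on $n$.

Choose a Schwartz function $\phi$ on $\R^n$ whose Fourier transform $\hat\phi$ is even, takes values in $[0,1]$, equals $1$ at the origin, and vanishes for $|\xi_1|+\dots+|\xi_n|\geq1$. We truncate the perturbation by
$$
\bar P(\J,\tht)=\int\phi(\mathbf y)\,P(\J,\tht-\mathbf y/K)\,d\mathbf y=\sum_{|\kk|\leq K}\hat\phi(\kk/K)P_{\kk}(\J)e^{i\kk\cdot\tht}.
$$
Then $R=\bar P-\langle P\rangle$ has zero average and $|R|\leq Cp$ on $W_1$. On $W_{1/2}$ we have $|\partial_{\tht}P|\leq2p/t$, so that
\begin{equation}
|P-\bar P|\leq\frac{Cp}{Kt}=\frac{Cp}{N}\quad\mbox{on }W_{1/2}.
\label{truncation}
\end{equation}

The equation $\om\cdot\partial_{\tht}S=R$ is solved on $W_1$ by the analytic function
$$
S(\J,\tht)=\sum_{0<|\kk|\leq K}\hat\phi(\kk/K)\,\frac{P_{\kk}(\J)}{i\,\kk\cdot\om(\J)}\,e^{i\kk\cdot\tht}.
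$$
We estimate it by R\"ussmann's method \cite{russmann75}. Given $(\J,\tht)\in W_1$, choose $\x\in G$ with $|\J-\x|<r$. The real numbers $\kk\cdot\om(\x)$, $|\kk|\leq K$, include $0$ and are at distance at least $\gamma$ from one another, because the hypothesis covers all differences $\kk-\kk'$. Hence
$$
\sum_{0<|\kk|\leq K}\frac1{|\kk\cdot\om(\J)|^2}\leq4\cdot2\sum_{l\geq1}\frac1{(l\gamma)^2}\leq\frac{16}{\gamma^2}.
$$
Parseval's identity at fixed $\im\tht$ gives $\sum_{\kk}|P_{\kk}(\J)e^{i\kk\cdot\tht}|^2\leq p^2$. By the Cauchy--Schwarz inequality,
$$
|S|\leq4p/\gamma\leq4Ert\quad\mbox{on }W_1.
$$

It follows that $|\partial_{\tht}S|\leq16Er$ and $|\partial_{\J}S|\leq16Et$ on $W_{3/4}$. Since $16E\leq1/8$, the Hamiltonian flow $X^\sigma$ of $S$ maps $W_{3/8}$ into $W_{1/2}$ for $0\leq\sigma\leq1$. The map $X=X^1$ is injective, analytic and canonical, and $|\Lambda(X-\mathrm{id})|\leq16E$ on $W_{3/8}$. Cauchy's inequality then gives $\|\Lambda\,DX\,\Lambda^{-1}-I\|\leq128E$ on $W_{1/4}$.

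Along the flow, $\frac{d}{d\sigma}h\circ X^\sigma=-R\circ X^\sigma$. Consequently $(h+P)\circ X=h+\langle P\rangle+P^+$, with
$$
P^+=(P-\bar P)+(P\circ X-P)+\int_0^1(R-R\circ X^\sigma)\,d\sigma.
$$
On $W_{1/2}$ the derivatives of $P$ and $R$ are at most $Cp/r$ in the actions and $Cp/t$ in the angles. Integrating along the trajectories, we find that the last two terms are at most $CEp$. Together with (\ref{truncation}), this proves the lemma.

\section{Reduction to the local statement}
\label{appsmooth}

{\it Choice of the cubes.} Let $\Om^*$ be a $C^\mu$ map satisfying the rank condition (\ref{rank}) at a point $\x_0\in D$. In Theorem 1 it is $\om$. For a unit vector $\uu$, consider the maximum of $|\partial_{\ee}^m(\uu\cdot\Om^*)(\x_0)|$ over unit vectors $\ee$ and $0\leq m\leq\mu$. It is positive and continuous in $\uu$, hence at least $4b$ for some $b>0$. By continuity of the derivatives, on a small cube $B'\subset U$ centred at $\x_0$ the same $\ee$ and $m$ give the lower bound $3b$, for every $\uu$. Thus (ii) holds for every $\Om$ close enough to $\Om^*$ in $C^\mu(B')$. Finitely many of the corresponding cubes $B$ cover $D$, and we treat them one at a time.

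In every case we relate the parameters by
\begin{equation}
\eta\beta r^{\mu+1}=C_0\epsilon,
\label{relation}
\end{equation}
with $C_0$ a large constant, so that $p_j=C_0\epsilon4^{-\ell j}$. Except in Theorem 3, $A=I$ and $\beta=n^{-1/2}$.

{\it Analytic Hamiltonians.} Take $h=H_0$, $Q_0=\epsilon H_1$ and $Q_j=0$ for $j\geq1$. Choose $B'$ and $s=t_0>0$ so small that $\mathcal U_0$ lies in the domain of analyticity for small $r$. Then (i)--(iii) hold with $C_0=2$.

{\it Smooth perturbations.} Lowering $\ell$ slightly, we may assume that it is not an integer. Multiplying by a cutoff equal to $1$ near $B'$, we may assume that the functions to be smoothed are defined for all $\J\in\R^n$.

We use the lemma of Jackson, Moser and Zehnder \cite[Lemma 3]{salamon}. It provides convolution operators $\mathcal S_t$, $0<t\leq1$, which take real functions $f\in C^\ell$ on a Euclidean space to entire functions, real at real points, such that
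\begin{equation}
\Big|\partial^\alpha\mathcal S_tf(z)-\sum_{|\alpha'|\leq\ell-|\alpha|}\partial^{\alpha+\alpha'}f(\re z)\,\frac{(i\im z)^{\alpha'}}{\alpha'!}\Big|\leq C\|f\|_{C^\ell}\,t^{\ell-|\alpha|}
\label{jmz}
\end{equation}
for $|\im z|\leq t$ and $|\alpha|\leq\ell$. Being convolutions, they preserve periodicity. From (\ref{jmz}) we read off three facts:
\begin{itemize}
\item the derivatives of $\mathcal S_tf$ of order at most $\mu+1$ are bounded on $|\im z|\leq t$, uniformly in $t$;
\item $\mathcal S_tf\to f$ in $C^{\mu+1}$ at real points as $t\to0$;
\item $|\mathcal S_{t/4}f-\mathcal S_tf|\leq C\|f\|_{C^\ell}t^\ell$ on $|\im z|\leq t/4$.
\end{itemize}

Let $s=0$ and $t_0=1/2$, so that all imaginary parts on $\mathcal U_j$ are at most $4^{-j}$. If $H_0$ is analytic, take $h=H_0$ and
$$
Q_0=\epsilon\,\mathcal S_1H_1,\qquad Q_j=\epsilon\,(\mathcal S_{4^{-j}}-\mathcal S_{4^{1-j}})H_1\quad(j\geq1).
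$$
Then $|Q_j|\leq C\epsilon4^{-\ell j}$ on $\mathcal U_j$, and (iii) follows from (\ref{relation}) with $C_0\geq2C$, whatever the values of $\eta$ and $\beta$.

{\it Smooth integrable part.} If $H_0$ is only $C^\ell$, we smooth it on the finer scale $r4^{-j}$. Take $h=\mathcal S_{2r}H_0$, and add to each $Q_j$ with $j\geq1$ the term
$$
(\mathcal S_{2r4^{-j}}-\mathcal S_{2r4^{1-j}})H_0.
$$
The first two facts above give (i) and (ii) for small $r$, and show that $h+\sum Q_j$ converges to $H$ in $C^1$. By the third, the added term is at most $Cr^\ell4^{-\ell j}$ on $\mathcal U_j$. We fix $\eta=\eta_*$, so that $r$ is a constant multiple of $\epsilon^{1/(\mu+1)}$. Since $\ell>\mu+1$, we have $r^\ell\leq\epsilon$ for small $\epsilon$, and (iii) holds with $C_0\geq4C$.

\section{An isochronous potential}
\label{appiso}

We prove Lemma 3. We look for an even potential which decreases from $V(0)=1$ to $V(\pi)=-1$, with $V'\neq0$ in between. Let $\varrho(v)=|d\theta_1/dV|$ at $V=v$.

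For $|e|<1$, the level set of (\ref{reduced}) is a single closed curve without equilibria. It is a libration if $\mu$ is odd and a rotation if $\mu$ is even. On it $|\dot\theta_1|=[(\mu+1)|e-V|]^a$, where $a=\mu/(\mu+1)$. The period is therefore a constant multiple of the convolution $(\kappa*\varrho)(e)$, where
$$
\kappa(x)=x_+^{-a}\quad(\mu\mbox{ odd}),\qquad\kappa(x)=|x|^{-a}\quad(\mu\mbox{ even}),
$$
and $x_+^q$ means $x^q$ for $x>0$ and $0$ otherwise.

The cosine corresponds to $\varrho_0=(1-v^2)^{-1/2}\geq1$. The function $g=(\kappa*\varrho_0)(0)-\kappa*\varrho_0$ is smooth on $(-1,1)$ and vanishes at $0$. It is enough to find a smooth function $\psi$, compactly supported in $(-1/2,1/2)$, with
\begin{equation}
|\psi|<1,\qquad\kappa*\psi=g\ \mbox{ near }0.
\label{psi}
\end{equation}
Indeed, put $\varrho=\lambda(\varrho_0+\psi)>0$, with $\lambda$ chosen so that $\int_{-1}^1\varrho=\pi$, and define $V$ on $[0,\pi]$ by $\theta_1=\int_V^1\varrho$. Then $V=\cos(\theta_1/\lambda)$ near $0$ and $V=-\cos((\pi-\theta_1)/\lambda)$ near $\pi$. The even periodic extension of $V$ is thus smooth, and $\kappa*\varrho$ is constant near $0$.

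To solve (\ref{psi}) we use the classical inversion formulas for the Abel and Riesz kernels \cite{samko}. Let $w(y)=y_+^{a-2}$ for $\mu$ odd and $w(y)=|y|^{a-2}$ for $\mu$ even. There is a constant $c_a>0$ such that, for every smooth compactly supported $f$,
$$
\kappa*(\mathcal Df)=f,\qquad\mbox{where}\quad\mathcal Df(x)=c_a\int[f(x)-f(x-y)]\,w(y)\,dy.
$$
The function $\mathcal Df$ is smooth but not compactly supported, so we cut it off.

Let $\chi$ be smooth, with $0\leq\chi\leq1$, compactly supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. Let $f$ be supported in $[-\delta,\delta]$, with $\delta\leq1/8$. Outside this interval $\mathcal Df=-c_a\,w*f$. Hence, for $|x|\leq1/8$,
$$
\kappa*(\chi\mathcal Df)(x)=f(x)+\int\Gamma(x,y)f(y)\,dy,
$$
where
$$
\Gamma(x,y)=c_a\int\kappa(x-z)\,[1-\chi(z)]\,w(z-y)\,dz.
$$
The last integrand is supported in $|z|\geq1/4$ and is $O(z^{-2})$. So $\Gamma$ is smooth for $|x|,|y|\leq1/8$, and it does not depend on $\delta$.

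Let $\zeta(x)=\chi(x/2\delta)$, which is supported in $(-\delta,\delta)$ and equals $1$ on $[-\delta/2,\delta/2]$. Consider the equation
$$
u(x)+\int\Gamma(x,y)\zeta(y)u(y)\,dy=g(x),\qquad|x|\leq\delta.
$$
The integral operator has norm $O(\delta)$ on continuous functions, and $|g|\leq C\delta$ on this interval. For small $\delta$ the Neumann series gives a solution with $|u|\leq C\delta$. The equation itself shows that $u$ is smooth, with $|u'|\leq C$.

Put $f=\zeta u$ and $\psi=\chi\mathcal Df$. Then $\kappa*\psi=g$ on $[-\delta/2,\delta/2]$. Moreover $|f|\leq C\delta$ and $|f'|\leq C$, so that
$$
|\psi|\leq C\int\min(|y|,\delta)\,|y|^{a-2}\,dy\leq C\delta^a.
$$
This is less than $1$ for small $\delta$, which proves (\ref{psi}) and the lemma, with $e_0=\delta/2$.

\end{document}
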